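# From free bosons to bound states and super-Tonks-Girardeau gases: all energy branches of one-dimensional bosons in a hard-wall trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow every eigenstate of $N$ bosons with contact interaction in a hard-wall trap from zero coupling to infinite attraction, for arbitrary $N$. We prove that each state ends in a definite set of bound clusters, whose sizes and quantized momenta are given by an explicit recursion on the free occupation numbers $f_n$. The largest cluster contains $\max_n(f_n+f_{n+1})$ atoms. In particular, a free state becomes a super-Tonks-Girardeau gas exactly when its mode numbers differ by at least two. The proof binds the atoms of one mode to a tunable wall and releases them at strong coupling.

---

The interaction in a one-dimensional Bose gas can now be tuned over its whole range. Strong repulsion produces the Tonks-Girardeau (TG) gas [1]. Passing through the resonance to strong attraction produces the super-Tonks-Girardeau (STG) gas, a highly excited state with no bound atoms [2]. Entering the attractive side through zero coupling creates bound clusters instead, and these Bethe strings have recently been observed [3]. Which clusters does a given free state turn into?

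The model is solved by the Bethe ansatz on a ring [4], on the line [5] and between hard walls [6]. For attraction, however, the roots collide and leave the real axis, and the labels of a state are hard to follow. Li, Liu, Hao and Zhang [7] computed three branches for four atoms between hard walls. They found that the TG branch joins the bound-state (BS) branch at zero coupling and the STG branch at infinite coupling. On a ring, Muga and Snider classified the branches of three atoms [8], low excitations of larger systems were followed numerically [9], and states with real roots were followed around the full interaction cycle [10]. In the thermodynamic limit, Koch, Bastianello and Caux derived the string densities after a slow ramp from generalized hydrodynamics [11]. To our knowledge, no rule for an individual level at general $N$ has been given.

Here we prove such a rule for every level in the hard-wall trap. Its combinatorics is known: it is a version of the Kerov-Kirillov-Reshetikhin bijection [12], close to Sakamoto's formulation through box-ball carriers [13] and to Warnaar's particle picture of the Andrews-Gordon identities [14]. The new result is that continuation in the coupling performs this bijection.

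We set $\hbar^2/2\mathrm{mass}=1$ and write $a=-c$ for the strength of the attraction. The Hamiltonian is
$$
H=-\sum_j\partial_{x_j}^2-2a\sum_{j<l}\delta(x_j-x_l)\tag{1}
$$
with hard walls at $0$ and $L$. A free state has mode numbers $1\le n_1\le\dots\le n_N$, or equivalently occupation numbers $f=(f_1,f_2,\dots)$. For $c>0$ it continues to the real solution of Gaudin's equations
$$
k_jL+\sum_{l\ne j}\Big[\arctan\frac{k_j-k_l}{c}+\arctan\frac{k_j+k_l}{c}\Big]=\pi(n_j+j-1),\tag{2}
$$
with energy $E_f=\sum_jk_j^2$. We encode the roots in the polynomial $Q_f(z)=\prod_j(z^2-k_j^2)$.

A *configuration* is a finite set of pairs $(m,J)$ of positive integers. Each pair is called an $m$-string with label $J$. To attach a configuration to $f$, put $t_m(n)=0$ above the highest occupied mode, and define for $m\ge0$
$$
t_m(n)=\min\{f_n,\;m-t_m(n+1)\}.\tag{3}
$$
As $m$ grows, $t_m(n)$ rises from $0$ to $f_n$ in steps of $0$ or $1$. Hence $\sigma_m=2t_m-t_{m-1}-t_{m+1}$ is $0$ or $\pm1$. Start with no strings and let $n$ run from the highest occupied mode down to $1$. At each $n$, do the following for every $m\ge1$.

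(a) If $\sigma_m=-1$, delete the $m$-string with the smallest label.

(b) Add $m-t_{m-1}-t_{m+1}$ to the label of each remaining $m$-string.

(c) If $\sigma_m=+1$, create an $m$-string with label $1+m-t_m$.

Call the result $\mathcal J(f)$.

**Theorem.** *The polynomial $Q_f$ continues analytically to all real $a$. At every $a$, the corresponding Bethe states form an orthogonal eigenbasis of $H$. For fixed $f$ and $L$ and $a\to\infty$, the zeros of $Q_f$ are*
$$
\pm\frac{\pi J}{mL}+ias+o(1),\qquad s=-\frac{m-1}2,\dots,\frac{m-1}2,\qquad (m,J)\in\mathcal J(f),\tag{4}
$$
*and*
$$
E_f=\sum_{(m,J)\in\mathcal J(f)}\Big[-\frac{a^2m(m^2-1)}{12}+\frac{\pi^2J^2}{mL^2}\Big]+o(1).\tag{5}
$$
*The map $f\mapsto\mathcal J(f)$ is a bijection onto the configurations with $\sum m=N$. For every $l\ge1$,*
$$
\sum_{(m,J)\in\mathcal J(f)}\min(m,l)=\max\Big\{\sum_ng_n:\ g_n\in\mathbb Z,\ 0\le g_n\le f_n,\ g_n+g_{n+1}\le l\Big\}.\tag{6}
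$$

By (6), the largest cluster has $\max_n(f_n+f_{n+1})$ atoms. The levels therefore fall into three families.

**Bound-state branches.** All atoms bind together exactly when they occupy at most two adjacent modes. The label is then $J=\sum_jn_j-N+1$. The ground state has $J=1$ and is the BS branch of [7].

**STG branches.** The energy stays bounded exactly when $n_{j+1}-n_j\ge2$ for all $j$. The labels are then $J_j=n_j-j+1$. By (2), such a level matches at infinite coupling the TG level that starts from the modes $n_j-2(j-1)$. The lowest one, $n_j=2j-1$, is the STG branch of [7].

**Mixed branches.** Every other level splits into several strings, at least one of which is a bound cluster. For the modes $(1,1,2,3)$, the values $(t_1,\dots,t_4)$ at $n=3,2,1$ are $(1,1,1,1)$, $(0,1,1,1)$ and $(1,1,2,2)$. The rule gives successively $\{(1,1)\}$, $\{(2,2)\}$ and $\{(3,2),(1,1)\}$. Table 1 lists further cases.

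| Free modes | Strings $(m,J)$ | Energy up to $o(1)$ |
|---|---|---|
| 1, 1, 1, 1 | (4,1) | $-5a^2+\pi^2/4$ |
| 1, 1, 1, 2 | (4,2) | $-5a^2+\pi^2$ |
| 1, 1, 1, 3 | (3,1), (1,1) | $-2a^2+4\pi^2/3$ |
| 1, 1, 2, 3 | (3,2), (1,1) | $-2a^2+7\pi^2/3$ |
| 1, 1, 3, 3 | (2,1), (2,2) | $-a^2+5\pi^2/2$ |
| 1, 2, 3, 4 | (2,2), (2,3) | $-a^2+13\pi^2/2$ |
| 1, 1, 3, 5 | (2,1), (1,1), (1,2) | $-a^2/2+11\pi^2/2$ |
| 1, 3, 5, 7 | (1,1), (1,2), (1,3), (1,4) | $30\pi^2$ |

*Table 1. Some branches for $N=4$ and $L=1$.*

The proof has seven steps. Throughout, the *distance* between two monic polynomials of equal degree is the largest displacement in a best matching of their zeros.

We use the following continuity argument twice. Let $D\ge0$ be a function on an interval that depends on a large parameter. Suppose it tends to zero at one end and is continuous apart from jumps that tend to zero uniformly. Suppose also that, for some $\epsilon_0>0$, every sequence of points with $D\le\epsilon_0$, taken as the parameter grows, has a subsequence with $D\to0$. Then $D\to0$ uniformly, since otherwise it would keep taking values in $[\epsilon,2\epsilon]$ for some small $\epsilon$.

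**(i) A tunable wall.** Replace the wall at $0$ by the condition $\partial_x\Psi=-\eta\Psi$, with $\eta=-\cot\theta$ and $0\le\theta<\pi$. The hard wall is $\theta=0$, that is, $\eta=-\infty$. Put
$$
A(z)=\cos\theta+iz\sin\theta,\qquad \mathcal A(z)=A(z)e^{izL},
$$
so that $A(z)\propto z+i\eta$ for $\theta>0$. For an even monic polynomial $Q$ of degree $2N$, define
$$
X(z)=\mathcal A(z)\,\frac{Q(z+ia)-Q(z)}{(z+ia)^2-z^2},\qquad B(z)=\frac{X(z)-X(-z)}{2iz}.\tag{7}
$$
The function $B$ is even and entire. We take as the Bethe equations the condition that $Q$ divides $B$. The remainder $F(Q)$ gives $N$ equations, analytic in $a$, $\theta$ and the $N$ coefficients of $Q$.

In the sector $0\le x_1\le\dots\le x_N\le L$, the wave function is a sum over signed permutations $P$:
$$
\Psi_Q(x)=\sum_PC(Pk)\,e^{i(Pk)\cdot x},\qquad 
C(k)=\prod_j\frac{A(k_j)}{ik_j}\prod_{j<l}\frac{(k_l+ia)^2-k_j^2}{k_l^2-k_j^2}.\tag{8}
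$$
This is an alternating sum divided by $\Delta\prod_jk_j$, where $\Delta=\prod_{j<l}(k_l^2-k_j^2)$. It is therefore entire in the coefficients of $Q$. It is real for real $k$, and hence for all real $Q$.

The function $\Psi_Q$ is never identically zero. Counting degrees gives $\Psi_Q(0)=2^NN!\sin^N\theta$, and for $\theta=0$ it gives $\partial_1\cdots\partial_N\Psi_Q(0)=2^NN!$.

We use one known result for the repulsive region $c>0$, $0\le\theta<\pi/2$. Let $\Theta_j$ be the left side of (2) plus $\arctan(k_j\tan\theta)$. The equations $\Theta_j=\pi(n_j+j-1)$ have a unique real solution, and $0<k_1<\dots<k_N$. The resulting $\Psi_Q$ are mutually orthogonal eigenfunctions. They obey Gaudin's norm formula
$$
\int\Psi_Q^2\,dx=2^N|C(k)|^2\det\frac{\partial\Theta}{\partial k},\tag{9}
$$
where the integral is over the sector. This is proved by van Diejen [15, Sec. 4, Theorem 4.3].

As $c\to0^+$, $k_j$ tends to the $n_j$-th one-particle wave number. To see this, let $k_p,\dots,k_{p'}$ be a maximal group with a common limit $k$. In the limit, the sum in (2) is at least $(p-1)\pi$ for $j=p$ and at most $(p'-1)\pi$ for $j=p'$. Thus
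$$
\pi n_{p'}\le kL+\arctan(k\tan\theta)\le\pi n_p,
$$
and equality must hold.

**(ii) Continuation to attraction.** Let $\widetilde\Psi_Q$ be the function (8) with $\theta=0$, evaluated at $(L-x_N,\dots,L-x_1)$. On a repulsive solution it is proportional to $\Psi_Q$, because the contact conditions and the wall at $L$ fix all ratios of amplitudes. The amplitude of $e^{ik\cdot x}$ in $\Psi_Q$ times that of $e^{-ik\cdot x}$ in $\widetilde\Psi_Q$ is $\pm\Delta^{-2}\prod_jX(k_j)/k_j^2$. So (9) gives
$$
\int\Psi_Q\widetilde\Psi_Q\,dx=\pm\frac{2^N}{\Delta^2}\prod_j\frac{X(k_j)}{k_j^2}\,\det\frac{\partial\Theta}{\partial k}.
$$
For real $k$ we have $X(k_j)=\pm|X(k_j)|e^{i\Theta_j}$, so $d[B(k_j)]=X(k_j)\,d\Theta_j/k_j$ at a solution. Passing from the values $B(k_j)$ to the coefficients of $F$ divides the Jacobian by $\Delta$. Passing from $k$ to the coefficients of $Q$ divides it by $\pm2^N\Delta\prod_jk_j$. Hence
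$$
\det\frac{\partial F}{\partial Q}=\pm4^{-N}\int\Psi_Q\widetilde\Psi_Q\,dx.\tag{10}
$$

Now continue $Q_f$ along $\theta=0$ in $a$, and then at fixed $a$ in $\theta$. Equation (10), the boundary conditions, orthogonality and the proportionality of $\Psi_Q$ and $\widetilde\Psi_Q$ are analytic identities. They persist along the path and at its limit points. Both functions are real and nonzero, so the Jacobian (10) never vanishes. By the implicit function theorem, the continuation can stop only if a root escapes to infinity. Two bounds exclude this.

First, the contact and wall terms are form-bounded by the kinetic energy with arbitrarily small relative bound. The Hellmann-Feynman formula then gives $|E'|\le\mathrm{const}\,(1+|E|)$ on bounded intervals of $a$ or $\eta$. So $E=\sum_j k_j^2$ stays bounded.

Second, the imaginary parts stay bounded. It suffices to show this on the dense set of parameters $(a,\theta)$ where no difference of zeros of $Q$ equals $ia$. Each zero $k$ then satisfies
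$$
A(k)e^{2ikL}=A(-k)\prod_{k'}\frac{k-k'-ia}{k-k'+ia},
$$
where $k'$ runs over the zeros other than the pair $\pm k$. If some zero lies very high, there is an empty horizontal strip of width $2|a|+1$ below it, at a large height $y$. Multiply the equations of all zeros above the strip. Their mutual factors cancel, and the other factors have moduli in $[1/3,3]$. Also $|A(k)/A(-k)|\le3$ when $y>2\max(\eta,0)$. This gives $e^{2yL}\le3^{2N}$, which fails for large $y$.

Thus $Q_f(a,\theta)$ is analytic on $\mathbb R\times[0,\pi)$ and is everywhere a nondegenerate solution. By analyticity in $\theta$,
$$
Q_f(0,\theta)=\prod_n\big(z^2-\mu_n(\theta)\big)^{f_n},\tag{11}
$$
where $\mu_n(\theta)$ are the one-particle energies.

For completeness at $\theta=0$, note that $H$ is a self-adjoint analytic family of type (B) with compact resolvent. It therefore has an orthonormal eigenbasis that is analytic for all real $a$ [16]. By (11) and orthogonality, our states exhaust each free level. So for small $a$ each vector of that basis lies in the span of a fixed finite set of our states. The corresponding Bessel equality is analytic in $a$, and hence holds for all $a$.

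**(iii) A strongly attractive wall.** Let $r=f_1$ and $f'_n=f_{n+1}$. We claim that, for every $a\ge0$, as $\eta\to+\infty$, the polynomial $Q_f$ has the zeros
$$
\pm i(\eta+\nu a)+o(1),\qquad \nu=0,\dots,r-1,\tag{12}
$$
and its remaining factor tends to $Q_{f'}(a,0)$. The pattern (12) is the boundary string known on the half-line [17,18].

At $a=0$ the claim follows from (11). We apply the continuity argument on an interval $[0,a_1]$, with $D$ the distance to the claimed polynomial. Take a convergent subsequence with $D\le\epsilon_0$.

For bounded $z$ we have $A(z)\to-1$, and the large zeros contribute asymptotically a constant factor to $Q$. So the limit of the remaining factor solves the hard-wall equations for $N-r$ atoms. By nondegeneracy it equals $Q_{f'}(a,0)$, provided $\epsilon_0$ is small.

Near $i\eta$, a constant multiple of $Q(i\eta+v)$ tends to a monic polynomial $R(v)$ of degree $r$. There $X(-z)$ dominates $X(z)$ exponentially. Hence $R$ divides $v[R(v)-R(v-ia)]/(ia)$, which is read as $vR'(v)$ if $a=0$. Comparing leading coefficients gives
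$$
v\,\frac{R(v)-R(v-ia)}{ia}=rR(v).
$$
The operator on the left is triangular with distinct eigenvalues $0,\dots,r$. The only monic solution is $R=\prod_{\nu=0}^{r-1}(v-i\nu a)$, which proves the claim.

**(iv) Equations at strong coupling.** For $m\ge1$ put $h=(m-1)/2$. Let $s$ run over $-h,\dots,h$ and $u$ over $-m/2,\dots,m/2$, both in unit steps. Write $Q^{[s]}=Q(z+ias)$ and define
$$
T_m(z)=Q^{[h+1]}Q^{[-h-1]}\sum_u\frac{(z+iau)\prod_{s<u}\mathcal A(-z-ias)\prod_{s>u}\mathcal A(z+ias)}{Q^{[u-1/2]}\,Q^{[u+1/2]}}.\tag{13}
$$
This is the usual form of a fused transfer-matrix eigenvalue [19]. It is odd in $z$.

For $Q=Q_f$ it is also entire. In the repulsive region, the possible poles are the simple zeros of the $Q^{[s]}$. The residues of the two terms $u=s\pm\frac12$ cancel by the Bethe equation
$$
(k-\tfrac{ia}2)\,\mathcal A(k)Q(k+ia)+(k+\tfrac{ia}2)\,\mathcal A(-k)Q(k-ia)=0.
$$
Divisibility by $\prod_sQ^{[s]}$ is an analytic condition, so it holds for all $(a,\theta)$.

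By scaling we now set $a=1$ and let $L\to\infty$. Take a sequence along which $\eta$ and a real height $y$ may depend on $L$. We call $z=iy+\xi/L$, with $\xi$ bounded, the *window* at height $y$. On a subsequence, a constant multiple of $Q(iy+\xi/L)$ converges to a monic polynomial $R_y(\xi)$. Its zeros are the finite limits of $L(k-iy)$. The linear factors $A$ are treated in the same way.

In this window the exponential in term $u$ of (13) has size $\exp[L(u^2+2uy-m^2/4)]$. The rest of the term is a ratio of products of linear factors, boundedly many in all. Away from finitely many values of $\xi$, each monic factor has modulus at least $\mathrm{const}/L$. Two factors whose values differ by $d$ therefore have ratio $O(1+L|d|)$.

For $y\ge0$, compare each term with the term $u=m/2$.

- The terms $|u|<m/2$ are smaller by $e^{-L(m-1+2y)}$, up to a power of $L(1+y)$.
- The term $u=-m/2$ is obtained from it by $z\to-z$, up to sign. It is smaller by $e^{-2mLy}$, up to a power of $1+Ly$.

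If entire functions converge on large circles, they converge inside to an entire function. We obtain two conclusions.

If $Ly\to+\infty$, only the term $u=m/2$ survives, so
$$
W_-(\xi)\,\frac{R_{y-h-1}(\xi)}{R_{y+h}(\xi)}\quad\text{is a polynomial.}\tag{14}
$$
Here $W_\pm$ is the monic limit of $\prod_s(z+is\pm i\eta)$, which has degree at most one. If $Ly\to-\infty$, the same holds for $W_+R_{y+h+1}/R_{y-h}$.

If $y=0$, both extreme terms survive, so
$$
g(\xi)-g(-\xi)\ \text{ is entire},\qquad g(\xi)=e^{im\xi}\,W_+(\xi)\,\frac{R_{h+1}(\xi)}{R_h(-\xi)}.\tag{15}
$$

We will meet (15) with $g=e^{im\xi}p(\xi)/q(-\xi)$, where $q$ is monic and $p$ is $1$ or $\xi+i\lambda$ with $\lambda$ real.

Suppose first that $p(\xi)$ and $q(-\xi)$ are coprime. The poles of $g(\xi)$ and $g(-\xi)$ must coincide, so $q$ is even or odd. An odd $q$ leaves a pole at $0$. Hence $q$ is even, and it divides
$$
\frac{\sin m\xi}{\xi}\quad\text{if }p=1,\qquad\qquad \cos m\xi-\lambda\frac{\sin m\xi}{\xi}\quad\text{if }p=\xi+i\lambda.\tag{16}
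$$
If they are not coprime, cancelling $p$ shows that $q=(\xi-i\lambda)\tilde q$, where $\tilde q$ is even and divides $\sin(m\xi)/\xi$. The parity of $\deg q$ decides which case occurs.

Let $\pm\xi_j(\lambda)$, $j\ge1$, be the zeros of the second function in (16), with $\xi_1^2<\xi_2^2<\cdots$. The $\xi_j^2$ are the eigenvalues of $-d^2/dx^2$ on $[0,m]$ with $\phi'(0)=-\lambda\phi(0)$ and $\phi(m)=0$. The graph of $\xi\cot m\xi$ shows that different pairs are at least $\pi/2m$ apart, and that
$$
\begin{aligned}
\lambda\to-\infty:&\quad \xi_j\to\pi j/m,\\
\lambda\to+\infty:&\quad \xi_{j+1}\to\pi j/m,\qquad \xi_1-i\lambda\to0.
\end{aligned}\tag{17}
$$

**(v) A staircase of captures and releases.** We now construct a trial polynomial $Q^*$ that describes the roots as $\eta$ decreases from $+\infty$ to $-\infty$. It starts from a configuration $\mathcal J'$ in the trap and $r$ atoms on the wall.

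For each $(m,J)\in\mathcal J'$, mark the point $(b,t)=(J-1-m,\,J-1)$ in a plane. Form the union of the half-planes $b\ge0$ and $t\ge r$ with the closed upper right quadrants based at the marked points. Let $\Gamma$ be its boundary, a shadow line in the sense of Viennot [20].

The staircase $\Gamma$ arrives from the left along $t=r$ and leaves downward along $b=0$, passing through the origin. Its part with $b<t$ lies in the quadrant $b\le0\le t$. Call a corner *inner* if its edges point up and right, and *outer* otherwise. Every inner corner is a marked point. The diagonal $t-b=m$ meets $\Gamma$ at
$$
t_m=\min\{r,\rho_m(\mathcal J')\},\qquad 
\rho_m(\mathcal J')=\min\Big\{m,\ \min_{(m',J)\in\mathcal J'}\big[J-1+\max(m-m',0)\big]\Big\}.\tag{18}
$$

Give each lattice point with $b\le0\le t$ and $b<t$ a sign $\sigma$:

- $\sigma=-1$ below $\Gamma$ and at inner corners;
- $\sigma=+1$ above $\Gamma$ and at outer corners;
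- $\sigma=0$ in the interior of an edge.

Put $\sigma=0$ at all other points, including non-lattice points. At the point of $\Gamma$ on diagonal $m$, this sign equals $\sigma_m=2t_m-t_{m-1}-t_{m+1}$.

Cut the $\eta$ axis into the intervals $|\eta-\eta_\tau|\le1/4$, where $\eta_\tau=(1-\tau)/2$ and $\tau\in\mathbb Z$. In interval $\tau$, the variable $\kappa=L(\eta-\eta_\tau)$ falls from $L/4$ to $-L/4$. The $m$-strings use the sign at the point with $t-b=m$ and $b+t=\tau$. A string that enters with label $J$ behaves as follows.

- If $\sigma=0$, it has $\xi=\pi J/m$ and keeps its label.
- If $\sigma=-1$, it has $\xi=\xi_J(-\kappa)$ and leaves with label $J-1$. If $J=1$, it is *captured* and ceases to be a string.
- If $\sigma=+1$, it has $\xi=\xi_{J+1}(\kappa)$ and leaves with label $J+1$.

In addition, at an outer corner with $m\ge1$, one more $m$-string is *released*. It has $\xi=\xi_1(\kappa)$ and leaves with label $1$.

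On diagonal $m$ the sign is $-1$ for $0\le t<t_m$ and $+1$ for $t_m<t\le m$. All initial labels satisfy $J\ge t_m+1$. So captures occur exactly at the inner corners. Every string that is not captured has its label changed by $m-2t_m+\sigma_m$, and a released string ends with label $1+m-t_m$. The net effect is the rule (a)–(c), with the numbers (18).

It remains to describe the atoms on the wall. Going from upper left to lower right, the line $b+t=\tau$ crosses horizontal and vertical edges of $\Gamma$ alternately. Touching a corner does not count as a crossing. Pair each horizontal crossing, at ordinate $t'\ge0$, with the next vertical crossing, at abscissa $b'\le0$. Let $M_\tau(\nu)$ be the number of pairs with $b'\le\nu<t'$.

The zeros of $Q^*$ are the points $\pm\xi/L+is$ for each string, together with the *wall zeros* $\pm i(\eta+\nu)$, of multiplicity $M_\tau(\nu)$.

For very negative $\tau$, the wall zeros are those of (12). For large $\tau$ there are none. Between $\tau$ and $\tau+1$, the function $M_\tau$ gains the interval $b\le\nu<t$ for each inner corner with $b+t=\tau$. It loses such an interval for each outer corner with $b+t=\tau+1$. By (17), these wall zeros agree to $o(1/L)$ with the zeros of the captured and released strings. Thus $Q^*$ has constant degree and is continuous in $\eta$, apart from finitely many jumps of size $o(1/L)$.

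**(vi) The true roots follow the staircase.** Assume that (4) holds for $f'$. Take $\mathcal J'=\mathcal J(f')$ and $r=f_1$. We prove that
$$
D=L\,\operatorname{dist}(Q_f,Q^*)\to0\quad\text{uniformly in }\eta.\tag{19}
$$
Step (iii) gives this at the end $\eta\to+\infty$. By the continuity argument, it suffices to consider a sequence with $D\le\epsilon_0=1/(2N^2)$.

After passing to a subsequence, there are two cases. In the *resonant* case, $\tau$ is fixed and $\kappa$ converges. In the *nonresonant* case, either $\tau$ is fixed and $|\kappa|\to\infty$, or $|\eta|\to\infty$. Let $R_y^*$ be the window polynomials of $Q^*$. We must show that $R_y=R_y^*$ in every occupied window.

*Wall windows, nonresonant case.* The windows at heights $\eta+\nu$, at heights $-\eta-\nu$, and at fixed heights in $\frac12\mathbb Z$ are disjoint in the limit. In the first family all zeros of $Q^*$ tend to $\xi=0$, including those of a string being captured or released.

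Suppose $Q_f$ had a limiting zero $\xi_0\ne0$ in this family. Let $y+h$ and $y-h$ be the highest and lowest heights at which it occurs. Then $L|y|\to\infty$. If $y>0$, the expression (14) has a pole at $\xi_0$, since $W_-$ can vanish only at $0$. If $y<0$, its counterpart has a pole there, since $W_+=1$. Both are impossible. The second family follows because $Q_f$ is even.

*Windows at heights $h\in\frac12\mathbb Z$, $h\ge0$.* We use downward induction, starting from $R_h=R_h^*=1$ for large $h$. Assume $R_{h+1}=R_{h+1}^*$, and put $m=2h+1$.

Consider first the resonant case in which the point with $t-b=m$ and $b+t=\tau$ is a lattice point. Then $h+1=\eta_\tau+t$ and $-h=\eta_\tau+b$. Writing $M=M_\tau$, we have
$$
\begin{aligned}
R^*_{h+1}&=(\xi-i\kappa)^{M(t)}(\xi+i\kappa)^{M(b-1)}\,S,\\
R^*_h&=(\xi-i\kappa)^{M(t-1)}(\xi+i\kappa)^{M(b)}\,S\,\tilde q^*.
\end{aligned}\tag{20}
$$
The even polynomial $S$ comes from longer strings, and the even polynomial $\tilde q^*$ comes from the $m$-strings.

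Let $\alpha=1$ if $(b,t)$ is interior to a horizontal edge, $\beta=1$ if it is interior to a vertical edge, and $\delta=1$ if $t=0$. Otherwise these numbers are zero. By definition, $M(\nu-1)-M(\nu)$ counts horizontal crossings at ordinate $\nu$ minus vertical crossings at abscissa $\nu$. The mirror point $(t,b)$ lies on $\Gamma$ only when $t=0$, on the final vertical ray. Hence
$$
M(t-1)-M(t)=\alpha-\delta,\qquad M(b)-M(b-1)=\beta.\tag{21}
$$
Now sum (21) over the points $(b-j,t+j)$ with $j\ge1$. This gives $M(t)-M(b-1)=1$ if $b\le0\le t$ and the line $b+t=\tau$ runs below $\Gamma$ just to the upper left of $(b,t)$. In all other cases the difference is zero.

Equation (14) with $m=1$, at height $h+1$, shows that
$$
q=(\xi-i\kappa)^\delta\,R_h/R_{h+1}
$$
is a polynomial. By (20) and (21), its trial counterpart is
$$
q^*=(\xi-i\kappa)^\alpha(\xi+i\kappa)^\beta\,\tilde q^*.
$$
The two have the same degree, because $D$ is bounded.

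In (15) we have $W_+=\xi+i\kappa$ if $b\le0<t$, and $W_+=1$ otherwise. Substituting for $R_h$ gives $g=\pm e^{im\xi}p(\xi)/q(-\xi)$, with
$$
p=W_+\,(\xi+i\kappa)^\delta\Big(\frac{\xi-i\kappa}{\xi+i\kappa}\Big)^{M(t)-M(b-1)}.
$$
The possibilities are listed in Table 2.

| Position of $(b,t)$ | $p$ | $q^*/\tilde q^*$ | $\sigma$ |
|---|---|---|---|
| outside the quadrant $b\le0\le t$ | $1$ | $1$ | $0$ |
| below $\Gamma$, or inner corner | $\xi-i\kappa$ | $1$ | $-1$ |
| above $\Gamma$, or outer corner | $\xi+i\kappa$ | $1$ | $+1$ |
| interior of a horizontal edge | $\xi+i\kappa$ | $\xi-i\kappa$ | $0$ |
| interior of a vertical edge | $\xi-i\kappa$ | $\xi+i\kappa$ | $0$ |

*Table 2. The limiting equation for $m$-strings. The last four rows refer to points inside the quadrant.*

In the nonresonant case, or if $(b,t)$ is not a lattice point, these windows contain no wall zeros and no zeros of $A(\pm z)$. The first row then applies, with $q=R_h/R_{h+1}$.

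In every row, the analysis of (15) in step (iv) shows that $q$ has the same prefactor as $q^*$. Its remaining even factor $\tilde q$ divides the same function in (16) as $\tilde q^*$ does.

Now $R_h$ and $R_h^*$ are within distance $\epsilon_0$. Removing common zeros increases the distance at most $2N$-fold, as one sees by following chains of matched zeros. So $\tilde q$ and $\tilde q^*$ are within distance $1/N$. They are constant unless $m\le N$, and in that case $1/N$ is less than the spacing $\pi/2m$. Therefore $\tilde q=\tilde q^*$ and $R_h=R_h^*$. This proves (19).

**(vii) Labels, counting and energy.** Let $\eta\to-\infty$ in (19). It follows that $Q_f(a,0)$ obeys (4), with the configuration $\mathcal J$ produced in step (v). We next show that
$$
\rho_m(\mathcal J)=m-t_m.\tag{22}
$$
Every final $m'$-string has $J\ge1+m'-t_{m'}$, and $m-t_m$ increases in steps of $0$ or $1$. This gives $\rho_m\ge m-t_m$.

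Conversely, the point of $\Gamma$ on diagonal $m$ lies on an edge that runs left or down from an outer corner. The string released at that corner gives equality in (22). If the corner is the origin, then $t_m=0$, and equality follows from $\rho_m\le m$.

By (22), formula (18) at the next mode is exactly the recursion (3). Induction on the highest occupied mode, starting from the empty trap, now proves (4).

To invert a step, take any configuration $\mathcal J$ and set
$$
t_m=m-\rho_m(\mathcal J)=\max\Big\{0,\ \max_{(m',J)\in\mathcal J}\big[\min(m,m')+1-J\big]\Big\}.
$$
This sequence rises in steps of $0$ or $1$ to a limit $r$. If $\sigma_m=1$, the maximum must be attained with $m'=m$, so the string in (c) is present. Undoing (c), (b) and (a) gives distinct labels $J\ge t_m+1$, with $J=t_m+1$ inserted wherever $\sigma_m=-1$. The resulting pair $(\mathcal J',r)$ has the staircase $t_m$, and by (22) it is the only preimage. Each inverse step lowers $N$ if $r>0$ and lowers all labels if $r=0$. The process therefore terminates, and $f\mapsto\mathcal J(f)$ is a bijection.

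Since $\sum_m\min(m,l)\sigma_m=t_l$, the left side of (6) equals $\sum_nt_l(n)$. The choice $g_n=t_l(n)$ is admissible. For any other admissible $g$, let $n$ be the highest mode where it differs; then $g_n<t_l(n)$. Raise $g_n$ by one, and lower $g_{n-1}$ by one if necessary. This does not decrease the sum, and repeating it leads to $g=t_l$. This proves (6).

For the energy we need slightly more than (4), since the errors in (4) are multiplied by $a$. Put $\theta=0$, and let $R_h$ now denote the window polynomials at finite $L$, before taking the limit. Write $\simeq$ for equality up to errors exponentially small in $L$. We show by downward induction that $R_h(-\xi)\simeq R_h(\xi)$.

The terms dropped from $T_1$ at height $h+1$ are exponentially small. Integrating against powers of $\xi$ on a fixed large circle gives $R_h\simeq qR_{h+1}$. Here $q$ is monic, with simple zeros near the points $\pm\pi J/m$ of the $m$-strings.

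The terms dropped from $T_m$ at height $0$ are also exponentially small. By the induction hypothesis, on a small fixed circle around $\pi J/m$,
$$
\mathrm{const}\cdot T_m(\xi/L)\simeq\frac{U(\xi)}{q(-\xi)}-\frac{U(-\xi)}{q(\xi)},
$$
where $U$ is holomorphic and tends to $e^{im\xi}$. Let $\zeta$ and $\zeta'$ be the enclosed zeros of $q(\xi)$ and $q(-\xi)$. Multiplying by $\xi-\zeta$ and integrating gives $\zeta\simeq\zeta'$. Hence $q$, and with it $R_h$, is even up to exponentially small errors.

The zeros in each window therefore have exponentially small sum. So the cross terms in $2E=\sum(ih+\xi/L)^2$ are negligible. Using $\sum_ss^2=m(m^2-1)/12$ and restoring $a$ gives (5). This completes the proof.

In summary, the two matching points found for three branches in [7] belong to an exact correspondence that covers the whole hard-wall spectrum at every particle number. The recursion (3) determines the clusters, their momenta and the energy of each level at strong attraction, and the STG levels are those whose free mode numbers differ by at least two. The result concerns eigenstates at fixed $N$. Ramps at finite speed, and error bounds uniform in the thermodynamic limit, are not treated here.
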